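# A Small Chance of No-Regret Pricing Makes Duopoly Collusion Inevitable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arunachaleswaran, Collina, Kannan, Roth and Ziani showed that a duopoly *can* sustain near-monopoly prices without threats, when one seller deploys a no-regret algorithm and the other optimizes against it. Competitive pricing is also an equilibrium of their game. Are high prices only one possibility among many?

We show that they are forced. Suppose that each seller, with arbitrarily small positive probability, runs an algorithm with no regret on every interval. Otherwise it is an unrestricted profit maximizer that cannot commit. In long, finitely repeated Bertrand competition with a unique stage equilibrium, *every* sequential equilibrium then has an average price close to $2/e$ of the monopoly price, unless both sellers really are automated. Without this uncertainty the price is close to zero. The result also holds with several stage equilibria or with discounting, provided that sellers compete once both are known to be strategic. It rests on a reputation theorem for two equally patient players, which extends the result of Kreps, Milgrom, Roberts and Wilson from the prisoner's dilemma to every finite two-player game with a unique Nash equilibrium.

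## 1 Introduction

Picture two stations selling the same fuel, each run by a manager who maximizes long-run profit. If this is common knowledge and nobody makes threats, undercutting drives the price to cost. Now give each manager a small doubt: perhaps the other has handed pricing over to a learning algorithm. The doubt looks harmless. No-swap-regret algorithms reach competitive prices against each other, and they have been proposed as a standard of competitive conduct (Chassang and Ortner 2023; Hartline, Long and Zhang 2024).

Arunachaleswaran et al. (2025) found a difficulty with this view. A seller facing a no-regret learner can draw its prices from a fixed distribution, and the learner will follow it upward. Against a no-swap-regret learner this gives an approximate Nash equilibrium in algorithm space, although neither algorithm encodes a threat. Their numerical work put the Bertrand price at about $2/e$. But this is a possibility result. Competitive pricing is an equilibrium of the same game, and high prices are singled out only when a seller really is committed to a learner. Hartline (2026) adds that the learner is no accomplice, since it merely responds to the demand it sees.

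Should we then expect high prices from sellers who may do anything and cannot commit? We show that in a duopoly the small doubt is enough to force them. A seller who might be a learner is worth leading upward, and a seller who is being led earns much more than under competition. A strategic seller therefore wants to pass for a learner.

The difficulty is to show that this works in every equilibrium. Reputation arguments usually fail between equally patient players, because the rival may fear that leading will prompt the imitator to drop the act. We show that this fear cannot be sustained. Whenever it is justified, it must be justified again at a later history that the imitator reaches with substantially smaller probability. That can happen only a bounded number of times.

### Summary of Results

We call an equilibrium *threat-free* if the sellers play stage-game equilibria once both are known to be strategic. Nothing is assumed at other histories. With a finite horizon and a unique stage equilibrium, every sequential equilibrium is threat-free.

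1. **The Bertrand price is $2/e$.** If at least one seller may be a learner, every threat-free equilibrium has price about $2/e$ whenever at least one seller is strategic (Theorem 5.4). If each seller adopts a no-swap-regret learner with probability $\alpha$, the expected price is about $0$ at $\alpha=0$, and about $(1-\alpha^2)\cdot 2/e$ for every $\alpha\in(0,1)$.
2. **The effect extends to other markets.** Suppose that following a Stackelberg leader pays more than competing. Then every strategic seller secures the smaller of its leader and follower values (Theorem 4.7). This covers logit demand with close substitutes and linear demand with any degree of substitution (Appendix B).
3. **Reputation works under equal patience.** In any finitely repeated two-player game with a unique Nash equilibrium, a player who may be committed to an action earns its commitment payoff, up to an additive constant, in every sequential equilibrium (Corollary 4.5).

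Prices stay supra-competitive when static algorithms are added to the population (Theorem 5.5). With three sellers, a competitive equilibrium returns (Proposition 5.6).

### 1.1 Related Work

Calvano et al. (2020) showed experimentally that pricing algorithms can learn to punish. Salcedo (2015) and Lamba and Zhuk (2022) derive unavoidable supra-competitive prices in models where sellers commit to automata that their rivals can read. Our strategic sellers choose afresh in every round, and nobody observes who is automated.

Feldman, Lucier and Nisan (2016), Collina, Arunachaleswaran and Jagadeesan (2025) and Maiti et al. (2026) bound the prices that are compatible with no-regret play. We study equilibrium selection among sellers who almost surely are not learners. Our stage-game estimates adapt the equal-revenue arguments of this literature and of Xu and Ligett (2018), and we do not claim them as new. The observation that a fixed distribution steers a learner is due to Deng, Schneider and Sivan (2019).

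The closest ancestor of our main theorem is Kreps et al. (1982). They showed that a small chance of tit-for-tat forces cooperation in the finitely repeated prisoner's dilemma. Fudenberg and Maskin (1986) showed that freely designed types can support any individually rational payoff, so the choice of types matters. We use standard learning algorithms.

Fudenberg and Levine (1989) obtained general reputation bounds against short-lived opponents by counting how often a posterior can rise, an idea that we borrow. With equal patience such bounds generally fail (Cripps and Thomas 1997; Chan 2000). The positive results of Cripps, Dekel and Pesendorfer (2005) and Atakan and Ekmekci (2012) also argue through levels of reputation. They require strictly conflicting interests or special stage games of perfect information, and they need no restriction on play after a type is revealed. We allow any finite stage game, and use instead the competitive play that follows revelation.

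## 2 Model

### 2.1 The Stage Game

Two sellers choose prices from a finite set $\mathcal P$ with $|\mathcal P|\ge2$. Their payoffs $u_1,u_2$ lie in $[0,1]$ and extend to distributions by expectation. We write $N_i$ for seller $i$'s largest payoff in a Nash equilibrium of this game, and $j$ for the rival of $i$.

In the **Bertrand game**, $\mathcal P$ consists of the multiples of $1/k$ in $[\underline p,1]$, where $k\ge100$ and $\underline p\in\{0,1/k,2/k\}$. The cheaper seller earns its price, and ties split the sale. The *buyer price* is $\min(p_1,p_2)=u_1+u_2$. Arunachaleswaran et al. use $\underline p=1/k$. With $\underline p=2/k$ the Nash equilibrium is unique (Lemma 5.1).

### 2.2 The Repeated Game

We treat two timings together. Either there are $T$ rounds of weight $1$, or there are infinitely many, round $t$ has weight $\delta^{t-1}$, and $T=1/(1-\delta)$. For a set $I$ of rounds, $|I|$ is its total weight and $U_i(I)$ is seller $i$'s weighted payoff. We write $n(h)$ for the weight of the rounds remaining after history $h$.

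In each round the sellers simultaneously choose *actions* from a finite set $X\subseteq\Delta(\mathcal P)$ containing every pure price. As in Arunachaleswaran et al., both actions are then observed. An *algorithm* deterministically maps the rival's past actions to the next action.

Seller $i$ has a finite set $\Theta_i$ of *automated types*, each an algorithm. Type $\theta$ has prior probability $\pi_i(\theta)\ge\varepsilon>0$, and these probabilities sum to $\alpha_i<1$. With probability $1-\alpha_i$ the seller is *strategic*, and maximizes its expected weighted payoff. Types are private and independent.

**Definition 2.1 (Masked and exposed).** Let $K_i(h)\subseteq\Theta_i$ be the set of types that would have produced seller $i$'s actions in $h$. The seller is *masked* at $h$ if $K_i(h)\neq\emptyset$, and *exposed* otherwise.

A strategy $f_i$ for a strategic seller maps histories to lotteries over $X$. Let $\rho_i(h)$ be $1-\alpha_i$ times the product of the probabilities that $f_i$ gave to seller $i$'s actions in $h$. If $i$ is masked, its rival's beliefs are proportional to $\pi_i(\theta)$ on each $\theta\in K_i(h)$ and to $\rho_i(h)$ on the strategic type. If $i$ is exposed, it is known to be strategic. These are the only beliefs that are consistent in the sense of Kreps and Wilson (1982).

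**Definition 2.2 (Equilibrium).** A pair $(f_1,f_2)$ is a *(sequential) equilibrium* if each strategy is optimal after every history under these beliefs. It is *threat-free* if, whenever both sellers are exposed, their expected price distributions form a Nash equilibrium of the stage game.

We write $V_i(h)$ for the strategic seller $i$'s expected weighted payoff from the rounds after $h$. Markov perfect equilibria are threat-free, since no payoff-relevant state remains once both sellers are exposed. The next lemma is proved in Appendix A.

**Lemma 2.3.** *A threat-free equilibrium exists. If the horizon is finite and the stage game has a unique Nash equilibrium, then every equilibrium is threat-free.*

## 3 Online Learning Preliminaries

For a joint distribution $\sigma$ over price pairs, let
$$\mathrm{Reg}_i(\sigma)=\max_{\phi\in\Phi}\ \mathbb E_\sigma\big[u_i(\phi(p_i),p_j)-u_i(p_i,p_j)\big].$$
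For *external regret*, $\Phi$ consists of the identity and the constant maps. For *swap regret*, it contains all maps $\mathcal P\to\mathcal P$. Let $\sigma_I$ be the weighted average distribution of price pairs over an interval $I$ of rounds.

**Definition 3.1 (Learner).** An algorithm is a *learner* with regret $r$ if $|I|\,\mathrm{Reg}_i(\sigma_I)\le r$ on every interval $I$, against every sequence of rival actions. We assume $1\le r=r(T)=o(T)$.

This is the adaptive regret guarantee of Hazan and Seshadhri (2009). Any algorithm with regret $r_0(B)=o(B)$ over $B$ rounds becomes a learner when restarted every $B=\lceil\sqrt T\rceil$ rounds. Summing over blocks gives $r\le(1+T/B)\,r_0(B)+3B$ under either timing.

Whenever learners are present, $X$ is the set of distributions whose probabilities are multiples of $1/\lceil T\rceil$. Rounding an algorithm's output into $X$ adds at most $|\mathcal P|$ to its regret.

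Call one seller the *learner* $\ell$ and the other the *optimizer* $o$, and list the optimizer's action first. Let $\mathrm{BR}(s)$ be the set of the learner's pure best responses to $s$.

**Definition 3.2 (Leader and follower values).**
$$L_o^*=\sup_{s\in\Delta(\mathcal P)}\ \min_{b\in \mathrm{BR}(s)}u_o(s,b),\qquad F_\ell^*=\min\{u_\ell(\sigma):\ \mathrm{Reg}_\ell(\sigma)=0,\ u_o(\sigma)\ge L_o^*\}.$$

The second set is nonempty, since it contains limits of products $s\otimes b$. Our proofs use only two properties of learners: they can be led, and they share in the gains.

**Definition 3.3 (Leadable).** Let $L\in[0,1]$, $F\le1$, $\lambda\ge0$ and $r\ge1$. A set of algorithms for seller $\ell$ is *$(L,F)$-leadable with slope $\lambda$ and slack $r$* if there is an action $s\in X$ with the following properties. For every algorithm in the set, every sequence of optimizer actions and every interval $I$:

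1. if the optimizer plays $s$ throughout $I$, then $U_o(I)\ge L|I|-r$;
2. $U_\ell(I)\ge F|I|-\lambda\big(L|I|-U_o(I)\big)-r$.

**Lemma 3.4.** *There is a $\lambda$, depending only on the stage game and $\Phi$, with the following property. For every $\eta>0$, any set of learners with regret $r$ is $(L,F)$-leadable with slope $\lambda$ and slack $O(r)$, where $L=\max\{L_o^*-\eta,0\}$ and $F=F_\ell^*-\lambda\eta$. The implied constant depends only on the game, $\Phi$ and $\eta$.*

*Proof.* The value $F^*_\ell$ is the optimum of a linear program. By duality there are $\lambda,\nu\ge0$ such that, for every $\sigma$,
$$u_\ell(\sigma)\ge F_\ell^*-\lambda\big(L_o^*-u_o(\sigma)\big)-\nu\,\mathrm{Reg}_\ell(\sigma).$$
Applying this to $\sigma_I$ gives property 2 with slack $\nu r$.

For property 1, choose $s_0$ with $u_o(s_0,b)\ge L$ for all $b\in\mathrm{BR}(s_0)$. Choose $\gamma>0$ such that every price outside $\mathrm{BR}(s_0)$ loses the learner at least $\gamma$ against $s_0$. Round $s_0$ to $s\in X$, which changes any weighted sum of payoffs by at most $|\mathcal P|$. If the optimizer plays $s$ on $I$, the learner puts total weight at most $(r+2|\mathcal P|)/\gamma$ outside $\mathrm{BR}(s_0)$. Hence $U_o(I)\ge L|I|-(r+2|\mathcal P|)/\gamma-|\mathcal P|$. ∎

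## 4 Results for General Duopolies

### 4.1 A Masked Seller Keeps Its Mask

Fix a threat-free equilibrium and a history $h_0$ at which $o$ is exposed and $\ell$ is masked. Throughout this subsection we assume:

> **(A)** $K_\ell(h_0)$ is $(L,F)$-leadable with slope $\lambda$ and slack $r$, and $F-N_\ell\ge\Delta$ for some $\Delta>0$.

Put $\kappa=2\lambda+2$ and $c=\Delta/(4\kappa)$, and write $\rho=\rho_\ell$. A history is *live* if it extends $h_0$ and $\ell$ is still masked.

Consider play from a live history $h$. Let $M$ be the interval of rounds after $h$ that precede the round in which $\ell$ is exposed. If $\ell$ is never exposed, $M$ contains all remaining rounds. On $M$ the learner acts as some algorithm in $K_\ell(h_0)$ does, so both properties in Definition 3.3 apply to $M$.

Let $Y=n(h)-|M|$. Let $y(h)$ be the supremum of $\mathbb E[Y]$ over all optimizer strategies, where $\ell$'s type is drawn from the beliefs at $h$. We call $h$ **risky** if $y(h)>2c\,n(h)$.

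We first show that both sellers do well unless exposure is a serious risk.

**Lemma 4.1.** *At every live history $h$,*
$$V_o(h)\ge L\,n(h)-y(h)-r\qquad\text{and}\qquad V_\ell(h)\ge F\,n(h)-\kappa\,\big(y(h)+r\big).$$

*Proof.* Write $n=n(h)$ and $y=y(h)$. By always playing $s$, the optimizer earns at least $L\,\mathbb E|M|-r\ge Ln-y-r$. This is the first bound.

Now consider equilibrium play. The optimizer earns at most $Y$ outside $M$, so $\mathbb E\,U_o(M)\ge Ln-2y-r$. Taking expectations in property 2 gives
$$\mathbb E\,U_\ell(M)\ge Fn-y-\lambda(2y+r)-r\ge Fn-\kappa(y+r).$$
The left side is an average over the learner's types. No type earns more than $V_\ell(h)$, because the strategic type can imitate any of the others. ∎

A seller that drops its mask must therefore expect to do badly with the mask on. That requires a further risk of exposure.

**Lemma 4.2.** *Let $g$ be a live history with $n(g)\ge1+r/c$, at which the strategic learner exposes itself with positive probability. For every action $x$ that keeps the learner masked, there is an optimizer action $z$ such that the history $(g,z,x)$ is risky.*

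*Proof.* Let $n'\ge r/c$ be the weight remaining after the next round. An exposing action is optimal at $g$, and after it both sellers are exposed. Hence $V_\ell(g)\le1+N_\ell n'$.

Suppose that no $(g,z,x)$ is risky. By Lemma 4.1 and $\Delta=4\kappa c$, playing $x$ earns at least
$$Fn'-\kappa(2cn'+r)\ \ge\ N_\ell n'+2\kappa cn'-\kappa r\ \ge\ N_\ell n'+\kappa r\ >\ N_\ell n'+1.$$
This is a contradiction. ∎

Each risk thus leads to another, and each one uses up a fixed fraction of the strategic type's probability.

**Lemma 4.3.** *Let $h$ be risky. Then $\rho(h)\ge c\varepsilon$. If also $n(h)\ge2r/c^2$, then there is a risky history $h'$ with*
$$n(h')\ge\tfrac c2\,n(h)\qquad\text{and}\qquad\rho(h')\le(1-c)\,\rho(h).$$

*Proof.* Write $n=n(h)$, and fix a pure optimizer strategy with $\mathbb E[Y]>2cn$. Since $Y\le n$, we have $\Pr[Y\ge cn]\ge c$.

Let $G$ be the finite set of live histories $g$ that extend or equal $h$, agree with this strategy, and have $n(g)\ge cn$. Let $e(g)$ be $\rho(g)$ times the probability that the strategic learner exposes itself at $g$. Automated types are never exposed, so
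$$\sum_{g\in G}e(g)=\Pr[Y\ge cn]\cdot\big(\rho(h)+\pi_\ell(K_\ell(h))\big)\ge c\,\big(\rho(h)+\varepsilon\big).$$
The left side is at most $\rho(h)$, which proves the first claim.

Let $g^*$ be a longest history in $G$ with $e(g^*)>0$. Let $x$ be an action that keeps the learner masked at $g^*$. Every exposure counted in the sum occurs no later than the round played at $g^*$. These exposures are therefore disjoint from the event that the strategic learner reaches $g^*$ and plays $x$. Since $\rho$ does not depend on the optimizer's last action, for every $z$ we have
$$\rho(g^*,z,x)\le\rho(h)-\sum_{g\in G}e(g)\le(1-c)\,\rho(h).$$

Finally, $n(g^*)\ge cn\ge2r/c\ge1+r/c$. By Lemma 4.2, some $h'=(g^*,z,x)$ is risky. It satisfies $n(h')\ge cn-1\ge cn/2$. ∎

We can now combine the three lemmas.

**Theorem 4.4.** *Assume (A). There is a constant $C$, depending only on $\lambda$ and $\Delta$, such that the following holds with $n_0=Cr\varepsilon^{-C}$ at every live history $h$. If $n(h)\ge n_0$, the strategic learner does not expose itself at $h$. Moreover,*
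$$V_o(h)\ge L\,n(h)-n_0\qquad\text{and}\qquad V_\ell(h)\ge F\,n(h)-n_0.$$

*Proof.* Let $J=\lceil c^{-1}\ln(1/(c\varepsilon))\rceil$ and $n_1=2rc^{-2}(2/c)^J$. Suppose that some risky history has $n(h)\ge n_1$. Applying Lemma 4.3 $J$ times gives a risky history with $\rho\le(1-c)^J<c\varepsilon$. This contradicts the first claim of that lemma.

By Lemma 4.2, the learner therefore never exposes itself at a live history with $n(g)\ge n_1+1$. So $y(h)\le n_1+1$ at every live history. Lemma 4.1 gives both bounds with error at most $\kappa(n_1+1+r)$. This is at most $Cr\varepsilon^{-C}$ for suitable $C$, because $(2/c)^J\le(2/c)(c\varepsilon)^{-\ln(2/c)/c}$. ∎

In the finitely repeated prisoner's dilemma, tit-for-tat is leadable with $\lambda=1$ and with $L=F$ equal to the cooperative payoff. Theorem 4.4 thus recovers the cooperative payoffs of Kreps et al. (1982). Fixed actions give a result for all games with a unique equilibrium.

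**Corollary 4.5.** *Let the stage game have a unique Nash equilibrium, and let $X=\mathcal P$. Suppose that player 2 is strategic, and that the automated types of player 1 each repeat a different fixed action. For each such action $x$, in every threat-free equilibrium, the strategic player 1 earns at least*
$$T\cdot\min_{b\in\mathrm{BR}(x)}u_1(x,b)-C\varepsilon^{-C},$$
*where $\mathrm{BR}(x)$ is the set of player 2's best responses and $C$ depends only on the game. With a finite horizon, this holds in every sequential equilibrium.*

*Proof.* Let $F$ be the displayed minimum, and let $L=\max_b u_2(x,b)$. Choose $\gamma>0$ such that player 2 loses at least $\gamma$ by not best responding to $x$. Then $u_1(x,b)\ge F-(L-u_2(x,b))/\gamma$ for every $b$. So the type $x$ is $(L,F)$-leadable with slope $1/\gamma$ and slack $1$.

Player 1 plays $x$ in the first round, after which only this automated type remains. If $F>N_1$, apply Theorem 4.4. Otherwise player 1 exposes itself in the second round and earns at least $N_1(T-2)\ge F(T-2)$. ∎

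### 4.2 Both Sellers Gain When Both Are Masked

When both sellers are masked, the danger is that they drop their masks in the same round. Either seller can avoid this by choosing when to do so.

**Theorem 4.6.** *Let both sellers be masked at $h$. For each $i$, suppose that $|X|>|\Theta_i|$, and that $K_i(h)$ is $(L_j,F_i)$-leadable with slope $\lambda$, slack $r$ and $F_i-N_i\ge\Delta>0$. Then in every threat-free equilibrium,*
$$V_i(h)\ge\min\{L_i,F_i\}\,n(h)-Cr\varepsilon^{-C}-3\sqrt T.$$

*Proof.* Let $m=\lceil\sqrt T\rceil$. The claim is trivial if at most $m$ rounds remain. Otherwise fix $\theta\in K_i(h)$. Let $q_t$ be the probability that $j$ is first exposed in the $t$-th round after $h$, if $i$ follows $\theta$. The $q_t$ sum to at most $1$, so $q_t\le1/m$ for some $t\le m$.

Seller $i$ follows $\theta$ for $t-1$ rounds. If $j$ is exposed during them, $i$ returns to its equilibrium strategy at once. Otherwise $i$ plays an exposing action in round $t$, and then returns to its equilibrium strategy. Such an action exists because $|X|>|\Theta_i|$.

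Moves are simultaneous, so $j$ is first exposed in round $t$ with probability $q_t$. In every other case, play reaches within $m$ rounds a history with exactly one masked seller. There Theorem 4.4 guarantees $i$ at least $\min\{L_i,F_i\}(n(h)-m)-n_0$. The total loss is at most $m+n_0+T/m$. ∎

**Theorem 4.7.** *Suppose that $\alpha_1+\alpha_2>0$ and that all automated types are learners with regret $r$. Suppose that $F_i^*>N_i$ for each seller with $\alpha_i>0$. For every $\eta>0$ there is a constant $C$, depending only on the game, $\Phi$ and $\eta$, such that in every threat-free equilibrium each strategic seller $i$ earns at least*
$$\big(\min\{L_i^*,F_i^*\}-\eta\big)\,T-C\big(r\varepsilon^{-C}+\sqrt T\big).$$

*Proof.* The claim is trivial if $T<1/\varepsilon$. Otherwise $|X|>T\ge|\Theta_i|$. Apply Lemma 3.4 with a sufficiently small parameter. Then use Theorem 4.6 at the empty history, or Theorem 4.4 if only one seller has automated types. ∎

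When $r=O(T^{1-\beta})$ for some $\beta>0$, the prior $\varepsilon$ may even shrink like a small negative power of $T$.

## 5 Results in the Bertrand Model

In this section $k$ and $\varepsilon$ are fixed. Terms $o(1)$ vanish as $T\to\infty$, uniformly over equilibria. Regret is external unless stated otherwise.

### 5.1 The Stage Game

The first lemma is known in closely related forms (Arunachaleswaran et al. 2025; Maiti et al. 2026).

**Lemma 5.1.** *In a Bertrand game with any number of sellers, let $\sigma$ be a distribution in which two sellers have no swap regret. Then the buyer price is almost surely at most $2/k$. In particular, with two sellers $N_i\le2/k$, and the Nash equilibrium is unique if $\underline p=2/k$.*

*Proof.* Suppose that the largest buyer price in the support is $q\ge3/k$, and take a profile attaining it. If one of the two sellers charges $p>q$ there, then its price $p$ never sells. Swapping $p$ for $q-1/k$ would be a strict gain.

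So both sellers charge $q$ in every such profile. Each of them then earns at most $q/2$ whenever it sells at $q$. Since $q-1/k>q/2$, swapping $q$ for $q-1/k$ is a strict gain, a contradiction.

If $\underline p=2/k$, then in a Nash equilibrium some seller always charges $2/k$. The only best response is to do the same. ∎

**Lemma 5.2.** *Let $\sigma$ be a joint distribution, and suppose that no fixed price earns the learner more than $R$ against the optimizer's marginal. For every $z\in(0,1]$,*
$$u_o+u_\ell\le\mathbb E[p_o]\le\tfrac2k+z+R\ln\tfrac1z.\tag{1}$$
*Consequently, for every $\sigma$ and every $\beta\in[-1,1]$,*
$$u_o-\tfrac1e\le\beta\big(u_\ell-\tfrac1e\big)+\tfrac{\beta^2}e+\tfrac2k+2\,\mathrm{Reg}_\ell.\tag{2}$$

*Proof.* For $v>0$, let $p$ be the least multiple of $1/k$ with $p\ge v+2/k$. If $p\le1$, the price $p-1/k\ge v$ is available and wins whenever $p_o\ge p$. Hence $\Pr[p_o-2/k\ge v]\le R/v$. Integrating over $v\in[z,1]$, and bounding the probability by $1$ for $v<z$, gives (1).

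For (2), take $R=u_\ell+\mathrm{Reg}_\ell$ and $z=e^{-1-\beta}$, and use $e^{-\beta}\le1-\beta+\beta^2$. ∎

**Lemma 5.3.** *For both sellers, $L^*\ge1/e-3/k$ and $F^*\ge1/e-2.8/\sqrt k>2/k$.*

*Proof.* Let $\xi\le1$ satisfy $\Pr[\xi\ge v]=\min\{1,1/(ev)\}$ for $v\in(0,1]$. The optimizer charges $1$ if $\xi=1$, and $(\lfloor k\xi\rfloor-2)/k$ otherwise.

The learner earns $(1-1/k)/e$ at price $1-1/k$, and $1/(2e)$ at price $1$. A price $p\le1-2/k$ sells only if $\xi\ge p+2/k$, so it earns at most $p/(e(p+2/k))\le(1-2/k)/e$. The unique best response is thus $1-1/k$. Against it the optimizer earns at least $\mathbb E[\xi;\,\xi<1]-3/k=1/e-3/k$.

Now suppose that $\mathrm{Reg}_\ell=0$ and $u_o\ge1/e-3/k$. Inequality (2) with $\beta=3/\sqrt k$ gives $1/e-u_\ell\le(5/3+3/e)/\sqrt k\le2.8/\sqrt k$. The last inequality of the lemma holds because $k\ge100$. ∎

### 5.2 Every Threat-Free Equilibrium Has Price $2/e$

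Let $a_i$ be seller $i$'s realized weighted payoff divided by $T$, so that $\bar p=a_1+a_2$ is the average buyer price. Let $S_i$ be the event that $i$ is strategic. If $\alpha_1=\alpha_2=0$, every threat-free equilibrium has $\bar p\le2/k$. Any positive chance of a learner changes this.

**Theorem 5.4.** *Suppose that $\alpha_1+\alpha_2>0$ and that all automated types are learners. In every threat-free equilibrium:*

1. *$\mathbb E[a_i\mid S_i]\ge1/e-3/\sqrt k-o(1)$ for both sellers.*
2. *$\mathbb E\big[\,|\bar p-2/e|\cdot\mathbf 1_{S_1\cup S_2}\big]\le O(k^{-1/4})+o(1)$, with an absolute implied constant.*
3. *If the learners have no swap regret, then $\mathbb E[\bar p]$ is within $O(k^{-1/4})+o(1)$ of $(1-\alpha_1\alpha_2)\cdot2/e$.*

*With a finite horizon and $\underline p=2/k$, these statements hold in every sequential equilibrium.*

*Proof.* Part 1 follows from Theorem 4.7 and Lemmas 5.1 and 5.3. The final sentence follows from Lemma 2.3.

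For part 2, we first bound $a_i$ from above. Apart from at most two rounds in which a seller becomes exposed, play divides into three possibly empty intervals:

- $I_1$, through which $j$ stays masked;
- $I_2$, whose rounds start with $j$ exposed and end with $i$ masked;
- $I_3$, whose rounds start with both sellers exposed.

By (2) with $\beta=0$, we have $U_i(I_1)\le(1/e+2/k)|I_1|+2r$. Since the equilibrium is threat-free, $\mathbb E\,U_i(I_3)\le2T/k$. For $I_2$, put
$$Z=(1/e+3/k)|I_2|-U_j(I_2)+2r.$$
Apply (2) with $j$ as the optimizer. Taking $\beta=0$ shows that $Z\ge0$. Taking $\beta=-1/\sqrt k$ shows that $U_i(I_2)-|I_2|/e\le\sqrt k\,Z$.

Condition on the first history $h$ with $j$ exposed and $i$ masked, if there is one. By Theorem 4.4, $V_j(h)\ge(1/e-4/k)\,n(h)-o(T)$, and $I_2$ covers all but $o(T)$ of the remaining weight. Hence $\mathbb E[Z]\le7T/k+o(T)$. Adding the three intervals gives
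$$\mathbb E\,(a_i-1/e)_+\le4/k+7/\sqrt k+o(1)\le8/\sqrt k+o(1).$$
Since $|v|=2v_+-v$, combining this with part 1 yields
$$\mathbb E\big[\,|a_i-1/e|\cdot\mathbf 1_{S_i}\big]\le19/\sqrt k+o(1).\tag{3}$$

Now suppose that $i$ is automated and $j$ is strategic. Apply (2) to the whole game, with $i$ as the learner and $\beta=\pm k^{-1/4}$. This gives
$$k^{-1/4}\,|a_i-1/e|\le|a_j-1/e|+1/\sqrt k+2r/T.$$
Taking expectations over this event and using (3) for $j$ proves part 2.

For part 3, suppose that both sellers are automated. Their average swap regrets vanish, so Lemma 5.1 and compactness give $\bar p\le2/k+o(1)$. This event has probability $\alpha_1\alpha_2$, and part 2 covers its complement. ∎

### 5.3 Static Algorithms Do Not Restore Competition

The other algorithms that Arunachaleswaran et al. treat as free of threats are the *static* ones, which repeat a single action. We may add any finite collection of them, including one that always charges the competitive price.

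**Theorem 5.5.** *Suppose that every automated type is static or a learner, and that seller 2 has a learner type. Suppose that each seller's static actions differ from one another and from the first actions of its learners. Then in every threat-free equilibrium, $\mathbb E[a_2\mid S_2]\ge(1-\alpha_1)/20-o(1)$.*

*Proof.* Seller 2 follows a learner $\theta$ in the first round, after which all of its remaining types are learners. If seller 1 is then exposed or masked by learners, Theorems 4.4 and 4.6 give seller 2 at least $T/20-o(T)$, because $1/e-3/\sqrt k>1/20$.

Otherwise seller 1 is masked by one static action $x$. We show that seller 2 can earn $T/20-o(T)$ whenever seller 1 is strategic. This suffices, since payoffs are nonnegative.

*Case 1: $x$ has mean at least $1/4$.* By (1) with $z=1/10$, some price earns at least $1/20$ against $x$. Seller 2 follows $\theta$ until seller 1 is exposed, and then plays its equilibrium strategy. The regret bound covers the first phase and Theorem 4.4 covers the second.

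*Case 2: $x$ has mean below $1/4$.* Let $h_t$ be the $t$-round history in which the sellers follow $x$ and $\theta$. At $h_t$, seller 1 assigns probability at most $(\rho_2(h_t)-\rho_2(h_{t+1}))/\varepsilon$ to seller 2's exposure in the next round. So this probability is $o(1)$ for some $t\le\lceil\sqrt T\rceil$.

Seller 2 follows $\theta$ until $h_t$. If seller 1 is exposed earlier, Theorem 4.4 applies. At $h_t$ the strategic seller 1 could expose itself, so Theorem 4.4 gives $V_1(h_t)\ge(1/e-4/k)T-o(T)$.

Consider equilibrium play from $h_t$, with seller 1 strategic and seller 2's type drawn from the beliefs. Let $W$ be seller 2's expected payoff. Seller 1 earns at rate at most $1/4$ while playing $x$, and at expected rate at most $2/k$ once both sellers are exposed. On the interval $I$ where only seller 2 is masked, (1) with $z=1/4$ gives
$$U_1(I)\le(1/4+2/k)|I|+\tfrac25U_2(I)+2r.$$
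Hence $V_1(h_t)\le(1/4+2/k)T+\frac25W+o(T)$. Comparing the two bounds gives $W\ge\frac52(1/e-1/4-6/k)T-o(T)\ge T/20-o(T)$. Some type of seller 2 earns at least $W$, and the strategic seller 2 can imitate that type. ∎

### 5.4 A Third Seller Does

The model extends directly to more sellers, and there the conclusion fails.

**Proposition 5.6.** *Consider three or more Bertrand sellers with $\underline p=0$, whose automated types are learners with no swap regret. Some threat-free equilibrium has $\bar p\le2/k+o(1)$.*

*Proof.* Whenever at least two sellers are exposed, let every exposed seller charge $0$. This is optimal for each of them, because another seller charges $0$ forever. Complete the profile to an equilibrium by the fixed-point argument of Appendix A.

Once two sellers are exposed, the price is $0$. Before then two sellers are masked, so both have swap regret at most $r$ on that interval. By Lemma 5.1 and compactness, the total price paid on it is at most $2T/k+o(T)$. ∎

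## 6 Discussion and Conclusion

Threat-free high prices were known to be possible. In the duopolies studied here, a small chance of meeting a learner makes them the only outcome. The seller who looks like an innocent learner may be a strategic seller who keeps up the appearance because dropping it would end the high prices.

This does not contradict the case for auditing swap regret, since by Lemma 5.1 at least one of the two sellers would fail the audit. It does show that partial adoption of the approved algorithms can be much worse than none. In our model, most of the harm from rare adoption falls on markets where neither seller has adopted.

The results have several limits:

- Actions are observed exactly, and automated types come from a known finite list. We prove nothing for learners when only samples from their price distributions are observed.
- We need low regret on every interval, which multiplicative weights without restarts does not provide.
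- With several stage equilibria or an infinite horizon, the theorems concern threat-free equilibria only.
- The exponent $C$ is large, and we have not tried to optimize it.

Extending the theorem to sampled prices seems the most important open problem.

## Appendix A: Proof of Lemma 2.3

Fix a Nash equilibrium of the stage game. Prescribe it, as a lottery over pure prices, whenever both sellers are exposed. This play is optimal at those histories.

Regard each remaining pair $(i,h)$ as an agent who chooses $f_i(h)$ and receives seller $i$'s continuation payoff at $h$. This payoff is linear in the agent's own choice. It is also continuous in the whole profile, in the product topology, because the weights are summable and beliefs about a masked seller have denominator at least $\varepsilon$. The Kakutani–Fan–Glicksberg theorem gives a profile at which every agent best responds. By the one-shot deviation principle, this profile is an equilibrium.

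For the second claim, the game has complete information once both sellers are exposed. In the last round their expected price distributions are mutual best responses, so they form the unique Nash equilibrium. Last-round payoffs thus do not depend on earlier play within that subgame. Backward induction completes the proof. ∎

## Appendix B: Logit and Linear Demand

We verify that $\min\{L_i^*,F_i^*\}>N_i$ in two differentiated markets. In both, Theorem 4.7 then gives each strategic seller strictly more than its competitive profit once $T$ is large.

**Proposition B.1 (Logit).** *Let $u_i=p_ie^{-\tau p_i}/(e^{-\tau p_1}+e^{-\tau p_2})$ on the Bertrand grid. For all sufficiently large $\tau$, with external regret, $\min\{L_i^*,F_i^*\}\ge1/e-3/\sqrt k>N_i$.*

*Proof.* As $\tau\to\infty$, the payoffs converge to Bertrand payoffs. Limits of Nash equilibria are Nash equilibria, so $\limsup N_i\le2/k$. The distribution in Lemma 5.3 has a unique best response, so $\liminf L_i^*\ge1/e-3/k$.

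Any limit of distributions attaining $F^*_\ell$ therefore has $\mathrm{Reg}_\ell=0$ and $u_o\ge1/e-3/k$ in the Bertrand game. The proof of Lemma 5.3 then gives $\liminf F^*_\ell\ge1/e-2.8/\sqrt k$. ∎

**Proposition B.2 (Linear).** *Let $u_i=p_i(1-p_i+bp_j)$ on $\{0,1/k,\dots,1\}$, where $0<b<1$. For all sufficiently large $k$, with swap regret, $\min\{L_i^*,F_i^*\}>N_i$.*

*Proof.* Put $B(\mu)=(1+b\mu)/2$. Every best response to a distribution with mean $\mu$ lies within $1/(2k)$ of $B(\mu)$, and earns at least $B(\mu)^2-1/k^2$. As $k\to\infty$, Nash prices therefore converge to $p^N=1/(2-b)$, and $N_i\to B(p^N)^2$.

The function $H(\mu)=\mu(1-\mu+bB(\mu))$ is strictly concave. It satisfies $H(p^N)=B(p^N)^2$ and $H'(p^N)=b^2p^N/2>0$. So its maximizer $p^S$ on $[0,1]$ exceeds $p^N$. Committing to the grid point nearest $p^S$ shows that $\liminf L_i^*\ge H(p^S)>B(p^N)^2$.

Suppose that the learner has no swap regret in $\sigma$. Each of its prices $q$ is a best response to the optimizer's conditional distribution, whose mean we call $\mu_q$. By concavity, the optimizer's conditional payoff is at most $\mu_q(1-\mu_q+bq)\le H(\mu_q)+1/k$. Jensen's inequality gives $u_o\le H(\mu)+1/k$, where $\mu$ is the optimizer's mean price.

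The constraint $u_o\ge L^*_o$ thus forces $\mu\to p^S$. Since $u_\ell\ge B(\mu)^2-1/k^2$, we conclude that $\liminf F_\ell^*\ge B(p^S)^2>B(p^N)^2$. ∎
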